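\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm a}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sep}{^{\mathrm{sep}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Der}{Der}

\title{The dimensions in which\\ Bosch-L\"utkebohmert-Raynaud's Conjecture I holds}
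\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an excellent Dedekind scheme of characteristic $p>0$ with function field $K$. Conjecture I of Bosch-L\"utkebohmert-Raynaud predicts that a smooth commutative algebraic $K$-group has a N\'eron lft-model over $S$ unless it contains $\Ga$. Overkamp and Suzuki proved this for perfect residue fields and showed that it can fail otherwise. For every $S$, we determine the dimensions in which the conjecture holds. The answer is given by a local-to-global condition on diagonal hypersurfaces of degree $p$. We deduce that the conjecture is true in dimension at most $2p-2$ over every $S$, and false in dimension $2p-1$ over every normal curve over an imperfect field. If $S$ has infinitely many points and $[K:K^p]=p^r$ with $2\leq r<\infty$, it fails in dimension $p^r-p^{r-1}+1$, and this bound is optimal too. Finally, we characterise the bases over which the conjecture holds in all dimensions, without assuming that $[K:K^p]$ is finite.
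\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

Fix a prime $p$ and a connected excellent Dedekind scheme $S$ over $\F_p$. We write $K$ for its function field and $[K:K^p]=p^r$, where $1\leq r\leq\infty$. Given a smooth commutative algebraic $K$-group $G$, a \emph{N\'eron lft-model} of $G$ is a smooth separated $S$-group scheme $\mathscr N$ with generic fibre $G$ such that $\mathscr N(X)\to G(X_K)$ is bijective for all smooth $S$-schemes $X$. No such model exists if $G$ contains $\Ga$, and over a local base there is no other obstruction \cite[Chapter 10.2, Theorem 2]{BLR}. The following conjecture asserts the same when $S$ is \emph{global}, that is, has infinitely many closed points.

\begin{conjecture}[{\cite[Chapter 10.3, Conjecture I]{BLR}}]
Every smooth commutative algebraic $K$-group $G$ with $\Hom_K(\Ga,G)=0$ has a N\'eron lft-model over $S$.
\end{conjecture}

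Liu and Tong proved it for $\dim G=1$ \cite[Section 7]{LT}, and Overkamp proved it for Jacobians of geometrically reduced curves \cite{OvGR}. The main general result is due to Overkamp and Suzuki.

\begin{theorem}[{\cite{OS}; see also \cite[Theorem 1.2]{Ov}}]\label{known}
Conjecture I is true if the residue fields of $S$ at closed points are perfect, which is the case $r=1$. It is false if $S$ is global and $2\leq r<\infty$.
\end{theorem}

A second proof was given in \cite{Ov}. It uses Rosengarten's permawound groups \cite{Ros} and purity for logarithmic Hodge-Witt sheaves, and it yields infinite families of counterexamples. The counterexamples of \cite{OS,Ov} all have dimension at least $p^r-1$. Theorem \ref{known} does not say how much of the conjecture survives for imperfect residue fields, and it does not cover $r=\infty$.

In this article we decide, for every $S$ and every $d$, whether Conjecture I holds over $S$ up to dimension $d$. For a smooth commutative algebraic group $G$, let $H$ be its largest smooth connected affine subgroup, let $T$ be the maximal torus of $H$, and put $u(G):=\dim H/T$.

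\begin{theorem}\label{main}
For every integer $d\geq0$, the following are equivalent:
\begin{itemize}
\item[(a)] Conjecture I holds over $S$ for all $G$ with $\dim G\leq d$.
\item[(b)] Conjecture I holds over $S$ for all $G$ with $u(G)\leq d$.
\item[(c)] If $n\leq d$ and a hypersurface
$$a_0x_0^p+\dots+a_nx_n^p=0$$
in $\Ps^n_K$ contains a line modulo $\fm_s^{p-1}$ for infinitely many closed points $s\in S$, then it has a $K$-rational point.
\end{itemize}
\end{theorem}

In (c) we reduce the equation to $\Og_{S,s}/\fm_s^{p-1}$, which is possible for all but finitely many $s$, and ask for a line defined over that ring.

Let $d(S)$ be the smallest dimension of a counterexample to Conjecture I over $S$, with $d(S)=\infty$ if there is none. Products with tori give counterexamples in every larger dimension. An analysis of condition (c) leads to the following refinement of Theorem \ref{known}.

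\begin{theorem}\label{bounds}\leavevmode
\begin{itemize}
\item[(i)] We always have $d(S)\geq 2p-1$. Equality holds whenever $S$ is a normal curve over an imperfect field.
\item[(ii)] If $S$ is global and $2\leq r<\infty$, then $d(S)\leq p^r-p^{r-1}+1$. For each $p$ and each such $r$, there is an $S$ for which equality holds.
\item[(iii)] Conjecture I holds over $S$ in all dimensions if and only if either $r=1$, or every finite $p$-independent family in $K$ remains $p$-independent in $\kappa(s)$ for all but finitely many $s$. The second condition is satisfied by some global $S$ whose residue fields are all imperfect.
\end{itemize}
\end{theorem}

In particular, the hypothesis $r<\infty$ in Theorem \ref{known} can be removed for curves, but not in general. The bases with $d(S)=2p-1$ are determined in Proposition \ref{equality}. Over a curve, a counterexample of this dimension is
\begin{equation}\label{smallest}
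x_{p-1}=\sum_{j=0}^{p-1}b^j(x_j^p+ay_j^p)
\end{equation}
for suitable $p$-independent $a,b\in K$. The proofs have three ingredients:
\begin{itemize}
\item A wound unipotent group of dimension $d$ killed by $p$ can be defined by equations of degree $p$ whose leading forms each involve at most $d+1$ variables. In these coordinates its points have at most simple poles at almost all $s$, and their polar parts can be computed.
\item The solutions of a diagonal equation modulo $\fm_s^{p-1}$ are controlled by derivations of a subfield of an ultraproduct of the residue fields. This gives both the bound in (i) and the optimality in (ii).
\item A d\'evissage, which follows \cite[Section 5]{Ov}, passes from unipotent groups to arbitrary ones. The step concerning non-smooth kernels needs a different argument when $r=\infty$.
\end{itemize}
Estimating the poles of points of wound groups by the leading terms of their equations goes back to Oesterl\'e \cite[Chapter VI]{Oes}, who worked over global fields. Our use of derivations is analogous to the way a connection acts on the canonical filtration of the Frobenius pull-back of a Frobenius push-forward; see Sun \cite{Sun}. For the general theory of diagonal forms of degree $p$, see Hoffmann \cite{Hof}. We do not use Theorem \ref{known}.

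\subsection{Notation}
Group schemes are commutative, and algebraic groups are of finite type over a field. A smooth connected unipotent group is \emph{wound} if it receives no non-zero homomorphism from $\Ga$. The letter $s$ denotes a closed point of $S$, and \emph{almost all} means all but finitely many. We write $\Og_s$ for the local ring at $s$, with maximal ideal $\fm_s=(\pi)$ and residue field $\kappa(s)$. Its strict Henselisation is $R_s$, with fraction field $K_s$ and normalised valuation $v$. The valuation of a vector is the minimum of the valuations of its entries. A bar denotes reduction modulo $\pi$.

\section{Diagonal forms}
\subsection{Reduction at closed points}\label{reduction}
A \emph{diagonal form} is a polynomial $q=a_1x_1^p+\dots+a_nx_n^p$ over $K$. Linear substitutions take diagonal forms to diagonal forms, and the zeros of $q$ in $K^n$ form a linear subspace. A system $\phi=(q_1,\dots,q_c)$ of diagonal forms is \emph{anisotropic} if its only common zero in $K^n$ is $0$. For a single form this means that the $a_i$ are linearly independent over $K^p$.

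Suppose that the $a_i$ lie in $\Og_s$. For $x\in\Og_s^n$, the class of $q(x)$ modulo $\pi^p$ depends only on $\bar x$. We may therefore define a linear subspace
$$Z_s(q):=\{\bar x\in\kappa(s)^n : v(q(x))\geq p-1\}.$$
Since $q(tx+t'x')=t^pq(x)+t'^pq(x')$, the hypersurface $q=0$ contains a line modulo $\fm_s^{p-1}$ if and only if $\dim Z_s(q)\geq2$.

\begin{definition}
A diagonal form $q$ is \emph{exceptional} if it is anisotropic and $\dim Z_s(q)\geq 2$ for infinitely many $s$.
\end{definition}

Condition (c) of Theorem \ref{main} says that there is no exceptional form in at most $d+1$ variables.

Given finitely many diagonal forms, choose $p$-independent $b_1,\dots,b_m\in K$ such that
$$E:=K(b_1^{1/p},\dots,b_m^{1/p})$$
contains the $p$-th roots of their coefficients. Each of the forms is then $q=\mu^p$ for a $K$-linear map $\mu\colon K^n\to E$. The normalisation of $S$ in $E$ is finite over $S$ by excellence. Hence, for almost all $s$, the ring
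$$B_s:=\Og_s[b_1^{1/p},\dots,b_m^{1/p}]$$
is the integral closure of $\Og_s$ in $E$, and so is a discrete valuation ring. Its strict Henselisation is $B_s\otimes_{\Og_s}R_s$. The extension of $v$ to these rings has values in $\frac1p\Z$, so the ramification index $e_s$ is $1$ or $p$. Let $\fn_s$ be the maximal ideal of
$$C_s:=B_s/\pi B_s=\kappa(s)[X_1,\dots,X_m]/(X_1^p-\bar b_1,\dots,X_m^p-\bar b_m).$$
We have $e_s=1$ if and only if $C_s$ is a field, that is, if and only if the $\bar b_i$ are $p$-independent in $\kappa(s)$. If $e_s=p$, then $\fn_s$ is principal, $\fn_s^p=0$, and
\begin{equation}\label{graded}
\dim_{\kappa(s)}\fn_s^i/\fn_s^{i+1}=p^{m-1}\qquad(0\leq i\leq p-1).
\end{equation}

\begin{lemma}\label{local}
Let $\phi$ be an anisotropic system, and $q=\mu^p$ an anisotropic form, in $n$ variables. The following hold for almost all $s$.
\begin{itemize}
\item[(i)] For $0\neq x\in K_s^n$, we have $v(\phi(x))\leq pv(x)+p-1$.
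\item[(ii)] The map $\mu$ identifies $\kappa(s)^n$ with a subspace $W_s\subseteq C_s$. Under this identification, $Z_s(q)=W_s\cap\fn_s^{p-1}$. In particular, $Z_s(q)=0$ if $e_s=1$.
\item[(iii)] For $x\in R_s^n$, we have $v(q(x))\geq p-1$ if and only if $\bar x\in Z_s(q)\otimes\kappa(s)\sep$.
\end{itemize}
\end{lemma}
\begin{proof}
Taking $p$-th roots of the components of $\phi$ gives an injective $K$-linear map $K^n\to E^c$. For almost all $s$ it maps $\Og_s^n$ onto a direct summand of $B_s^c$. If $v(x)=0$, the image of $x$ in $(B_s\otimes R_s)^c$ is therefore not divisible by $\pi$. As $B_s\otimes R_s$ is a valuation ring, this image has valuation less than $1$, so $v(\phi(x))<p$. Scaling $x$ gives (i).

In the same way, $\mu$ is injective modulo $\pi$. For integral $x$, the condition $v(q(x))\geq p-1$ is equivalent to $v(\mu(x))\geq(p-1)/p$. For either value of $e_s$, this says that the reduction of $\mu(x)$ lies in $\fn_s^{p-1}$, or in $\fn_s^{p-1}\otimes\kappa(s)\sep$ if we work over $R_s$. This proves (ii) and (iii).
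\end{proof}

\subsection{A dimension inequality}\label{limit}
Let $q=\mu^p$ be an anisotropic form in $n$ variables, and put $W:=\mu(K^n)\subseteq E$. Suppose that $\dim Z_s(q)$ takes the same value $z\geq1$ on an infinite set $\Sigma$ of closed points. Choose a non-principal ultrafilter on $\Sigma$, and let $\kappa^*$ be the ultraproduct of the fields $\kappa(s)$. Each element of $K$ can be reduced at almost all $s$, and this gives an embedding $K\to\kappa^*$.

The presentation of $C_s$ shows that $E\otimes_K\kappa^*$ is the ultraproduct of the $C_s$. Under this identification, $W\otimes_K\kappa^*$ is the ultraproduct of the $W_s$. By Lemma \ref{local} (ii), $e_s=p$ for almost all $s\in\Sigma$. Hence $E\otimes_K\kappa^*$ is a local ring with principal maximal ideal $\fn^*$, and
$$(\fn^*)^p=0,\qquad \dim_{\kappa^*}\big((W\otimes_K\kappa^*)\cap(\fn^*)^{p-1}\big)=z.$$

Call an intermediate field $K\subseteq\kappa\subseteq\kappa^*$ a \emph{field of definition} if $\fn^*=\fn\otimes_\kappa\kappa^*$ for a subspace $\fn\subseteq E\otimes_K\kappa$. In that case $\fn$ is the nilradical, and hence the maximal ideal, of the local Artinian ring $E\otimes_K\kappa$. Let $\kappa'$ be the residue field of this ring. Dimensions can be computed over $\kappa^*$, so $\fn/\fn^2$ has dimension one over $\kappa'$. Thus $\fn=(\epsilon)$, with $\epsilon^{p-1}\neq0=\epsilon^p$.

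A derivation $\partial\in\Der_K(\kappa)$ extends $E$-linearly to $E\otimes_K\kappa$, and the extension preserves $W_\kappa:=W\otimes_K\kappa$. Define $\kappa$-subspaces of $\kappa'$ by
\begin{align*}
\Theta&:=\{\partial\epsilon \bmod\fn : \partial\in\Der_K(\kappa)\},\\
Y_i&:=\{y\bmod\fn : y\in E\otimes_K\kappa,\ y\epsilon^i\in W_\kappa\}\qquad(0\leq i\leq p-1).
\end{align*}
The $Y_i$ are the graded pieces of the filtration $W_\kappa\cap\fn^i$ of $W_\kappa$. Therefore
\begin{equation}\label{sum}
n=\sum_{i=0}^{p-1}\dim_\kappa Y_i,\qquad \dim_\kappa Y_{p-1}=z.
\end{equation}

\begin{lemma}\label{derivation}\leavevmode
\begin{itemize}
\item[(i)] For any field of definition, $\Theta\cdot Y_i\subseteq Y_{i-1}$ for $1\leq i\leq p-1$. If $\Theta\neq0$, then
$$n\geq z+(p-1)\max(z,\dim_\kappa\Theta).$$
\item[(ii)] There is a field of definition $\kappa$ such that $\Der_K(\kappa)\neq0$ and the map $\Der_K(\kappa)\to\Theta$ is bijective.
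\end{itemize}
\end{lemma}
\begin{proof}
(i) If $y\epsilon^i\in W_\kappa$, then $W_\kappa$ also contains
$$\partial(y\epsilon^i)=(iy\,\partial\epsilon+\epsilon\,\partial y)\,\epsilon^{i-1}.$$
As $i$ is invertible, this gives the inclusion. Multiplication by a non-zero element of the field $\kappa'$ is injective. So if $\Theta$ and $Y_i$ are non-zero, then $\dim Y_{i-1}\geq\max(\dim Y_i,\dim\Theta)$. The inequality follows from (\ref{sum}) by descending induction on $i$.

(ii) Fix a $K$-basis of $E$, and take the basis of $\fn^*$ which is in reduced row echelon form with respect to it. Let $\kappa$ be generated over $K$ by the coordinates of these basis vectors. It is a field of definition, finitely generated over $K$. It is not separable algebraic over $K$, since $E\otimes_K\kappa$ is not reduced. Hence $\Der_K(\kappa)\neq0$.

Suppose that $\partial\epsilon\in\fn$. Then $\partial\fn\subseteq\fn$. The derivative of each echelon basis vector is thus an element of $\fn$ whose pivot coordinates vanish, so it is zero. This means that $\partial$ kills the generators of $\kappa$, and $\partial=0$.
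\end{proof}

\begin{proposition}\label{inequality}
If $q$ is an anisotropic diagonal form in $n$ variables, then $p\dim Z_s(q)\leq n$ for almost all $s$. In particular, an exceptional form has at least $2p$ variables.
\end{proposition}
\begin{proof}
By Lemma \ref{derivation}, every value $z\geq1$ which $\dim Z_s(q)$ takes infinitely often satisfies $n\geq pz$.
\end{proof}

\section{Polar parts}
\subsection{Polar parts and N\'eron lft-models}
Let $G$ be a smooth algebraic $K$-group. Extend it to a smooth separated group scheme $\mathscr G$ of finite type over a dense open subset of $S$, and put
$$\Phi_s(G):=G(K_s)/\mathscr G(R_s).$$
Two choices of $\mathscr G$ agree over a dense open subset, so statements about $\Phi_s(G)$ for almost all $s$ do not depend on the choice. The next lemma reformulates the gluing criterion of \cite{BLR}. The necessity of the condition is the obstruction used in \cite[Theorem 4.4]{Ov}.

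\begin{lemma}\label{gluing}
Let $G$ be smooth and connected with $\Hom_K(\Ga,G)=0$. Then $G$ has a N\'eron lft-model over $S$ if and only if $\Phi_s(G)$ is finitely generated for almost all $s$.
\end{lemma}
\begin{proof}
Choose $\mathscr G$ with connected fibres. By \cite[Chapter 10.2, Theorem 2]{BLR}, $G$ has a N\'eron lft-model $\mathscr N_s$ over each $\Og_s$. By \cite[Chapter 10.1, Proposition 9]{BLR}, it has one over $S$ if and only if the canonical map $f_s\colon\mathscr G_{\Og_s}\to\mathscr N_s^0$ is an isomorphism for almost all $s$. If $f_s$ is an isomorphism, then $\Phi_s(G)$ is the group of geometric components of the special fibre of $\mathscr N_s$. This group is finitely generated \cite[Proposition 3.5]{HN}.

Conversely, suppose that $\Phi_s(G)$ is finitely generated, and put $k=\kappa(s)\sep$. By Hensel's lemma, $\mathscr N_s^0(k)/f_s(\mathscr G(k))$ is a subquotient of $\Phi_s(G)$. It is divisible by every prime $l\neq p$, because multiplication by $l$ is \'etale and surjective on a smooth connected $k$-group. Hence it is finite. Since $k$-points are dense in smooth $k$-schemes, $f_s$ is surjective on special fibres. These fibres have the same dimension, so $f_s$ is quasi-finite. It is also separated, birational and surjective, with normal target. By Zariski's main theorem it is an isomorphism.
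\end{proof}

\subsection{Wound groups killed by \texorpdfstring{$p$}{p}}
\begin{lemma}\label{normalform}
Let $G$ be a wound unipotent $K$-group of dimension $d$ which is killed by $p$. For some $c$, there is an isomorphism
$$G\cong\{x\in\Ga^{c+d} : \phi(x)=\ell(x)\},$$
where $\ell\colon K^{c+d}\to K^c$ is linear and surjective, and $\phi=(q_1,\dots,q_c)$ is an anisotropic system of the shape
$$q_j=x_j^p+\sum_{i=1}^da_{ji}x_{c+i}^p.$$
\end{lemma}
\begin{proof}
By \cite[Proposition B.1.13]{CGP}, $G$ is the zero scheme of a $p$-polynomial in a power of $\Ga$. Introduce new variables for the successive $p$-th powers of the old ones. This presents $G$ as $\{x\in\Ga^n:\phi(x)=\ell(x)\}$, where $\phi$ consists of $c$ diagonal forms and $\ell$ of $c$ linear forms. Choose a presentation of this kind with $n+c$ minimal. We are free to make invertible linear changes of the variables and of the equations.

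The $c\times n$ matrix of coefficients of $\phi$ has rank $c$. Otherwise we could make one of the equations linear. That equation could then be dropped or used to eliminate a variable, contradicting minimality.

Suppose that $\phi$ has a non-trivial zero in $K^n$. After a change of variables, $x_1$ does not occur in $\phi$. It must occur in $\ell$, since $G$ does not contain $\Ga$. After a change of the equations, it occurs in exactly one of them, and that equation expresses $x_1$ in terms of the other variables. Dropping this equation and $x_1$ again contradicts minimality. So $\phi$ is anisotropic.

By row operations and a permutation of the variables, we can make the first $c$ columns of the matrix of $\phi$ the identity matrix. The coordinate ring of $G$ is then spanned over $K[x_{c+1},\dots,x_n]$ by the monomials in $x_1,\dots,x_c$ with all exponents less than $p$. Thus $d\leq n-c$, and equality holds because there are only $c$ equations. Finally, $\ker\ell=\Lie G$ has dimension $d$, so $\ell$ is surjective.
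\end{proof}

\begin{proposition}\label{polar}
Let $G=\{x\in\Ga^n:\phi(x)=\ell(x)\}$, where $\phi$ is an anisotropic system of $c$ diagonal forms and $\ell\colon K^n\to K^c$ is linear and surjective. For almost all $s$, every $x\in G(K_s)$ satisfies $v(x)\geq-1$, and $x\mapsto\overline{\pi x}$ induces an isomorphism
$$\Phi_s(G)\cong\{\bar y\in(\kappa(s)\sep)^n : \phi(y)\equiv\pi^{p-1}\ell(y)\bmod\pi^p\}.$$
Here $y\in R_s^n$ is any lift of $\bar y$.
\end{proposition}
\begin{proof}
Over a dense open subset of $S$, all coefficients are integral and $\ell$ is surjective. There the homomorphism $\phi-\ell\colon\Ga^n\to\Ga^c$ is smooth and surjective, and we take its kernel for $\mathscr G$. For $0\neq x\in G(K_s)$, Lemma \ref{local} (i) gives
$$v(x)\leq v(\ell(x))=v(\phi(x))\leq pv(x)+p-1,$$
so $v(x)\geq-1$. The integral vector $y=\pi x$ satisfies $\phi(y)=\pi^{p-1}\ell(y)$, and $\bar y=0$ if and only if $x\in\mathscr G(R_s)$.

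Conversely, suppose that $y\in R_s^n$ satisfies the congruence. Then $(\phi-\ell)(y/\pi)\in R_s^c$. As $R_s$ is strictly Henselian, this vector equals $(\phi-\ell)(w)$ for some $w\in R_s^n$. The point $y/\pi-w\in G(K_s)$ maps to $\bar y$.
\end{proof}

\section{Non-existence of N\'eron lft-models}
\begin{theorem}\label{nonexistence}
Let $q(x_0,\dots,x_d)$ be an exceptional form. Choose $i$ such that, for infinitely many $s$, we have $\dim Z_s(q)\geq2$ and $x_i$ does not vanish identically on $Z_s(q)$. Then
$$G:=\{x\in\Ga^{d+1}:q(x)=x_i\}$$
is a wound unipotent group of dimension $d$ with no N\'eron lft-model over $S$.
\end{theorem}
\begin{proof}
An index $i$ as in the statement exists by the pigeonhole principle. We have $d\geq1$, and all coefficients of $q$ are non-zero. Over an algebraic closure of $K$, the form $q$ is therefore the $p$-th power of a linear form which is not proportional to $x_i$. So $G$ becomes isomorphic to $\Ga^d$. If $f$ is a non-constant vector of polynomials in $K[t]$, then $\deg q(f)=p\deg f$ because $q$ is anisotropic. Hence $f$ cannot satisfy $q(f)=f_i$, and $G$ is wound.

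The map $\bar y\mapsto\overline{q(y)/\pi^{p-1}}$ is a diagonal form $\bar q$ on $Z_s(q)$, with coefficients in $\kappa(s)$. By Proposition \ref{polar} and Lemma \ref{local} (iii),
$$\Phi_s(G)\cong\{\bar y\in Z_s(q)\otimes\kappa(s)\sep : \bar q(\bar y)=\bar y_i\}$$
for almost all $s$. For infinitely many $s$, the equation on the right has non-zero linear part and at least two variables, so it defines a smooth group of positive dimension. Then $\Phi_s(G)$ is infinite and killed by $p$, so it is not finitely generated. Now apply Lemma \ref{gluing}.
\end{proof}

\begin{corollary}\label{upper}
Let $m\geq2$. Suppose that $b_1,\dots,b_m\in K$ are $p$-independent, but become $p$-dependent in $\kappa(s)$ for infinitely many $s$. Then $d(S)\leq p^m-p^{m-1}+1$. This applies with $m=r$ if $S$ is global and $2\leq r<\infty$.
\end{corollary}
\begin{proof}
Form $E$ from the $b_i$ as in Section \ref{reduction}. Put $n=p^m-p^{m-1}+2$, so that $n\leq p^m$, and choose any injective $K$-linear map $\mu\colon K^n\to E$. For infinitely many $s$ we have $e_s=p$, and then $\fn_s^{p-1}$ has codimension $p^m-p^{m-1}$ in $C_s$ by (\ref{graded}). Lemma \ref{local} (ii) shows that $\mu^p$ is exceptional, so Theorem \ref{nonexistence} applies. For the last assertion, take a $p$-basis of $K$. Then $E=K^{1/p}$ contains $\pi^{1/p}$, so $e_s=p$ for every $s$.
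\end{proof}

\begin{corollary}\label{curves}
Suppose that $r\geq2$, and that some $b\in K\setminus K^p$ becomes a $p$-th power in $\kappa(s)$ for infinitely many $s$. Then, for any $a\in K\setminus K^p(b)$, equation (\ref{smallest}) defines a counterexample to Conjecture I of dimension $2p-1$. The hypotheses are satisfied if $S$ is a normal curve over an imperfect field.
\end{corollary}
\begin{proof}
The right-hand side $q$ of (\ref{smallest}) is anisotropic, since $a$ and $b$ are $p$-independent. Suppose that $b\equiv t^p$ modulo $\fm_s$, and put $\xi=(t^{p-1},\dots,t,1)$. We have
$$\sum_{j=0}^{p-1}b^j(t^{p-1-j})^p=(b-t^p)^{p-1}\in\fm_s^{p-1}.$$
If $a\in\Og_s$, it follows that $Z_s(q)$ contains $(\bar\xi,0)$ and $(0,\bar\xi)$. The coordinate $x_{p-1}$ is non-zero on the first of these vectors, so Theorem \ref{nonexistence} applies.

Now let $S$ be a normal curve over an imperfect field $k$. Replacing $k$ by its algebraic closure in $K$, which is finite over $k$ and so still imperfect, we may assume that $k$ is algebraically closed in $K$. The residue fields of $S$ are imperfect, so $r\geq2$. Take $b\in k\setminus k^p$; then $b\notin K^p$. A transcendental element of $K$ defines a morphism from a dense open subset of $S$ to $\Spec k[t]$ whose image omits only finitely many points. The equations $(t-\gamma)^p=b$, for $\gamma\in k$, define infinitely many closed points of $\Spec k[t]$. At any $s$ lying over one of them, $b$ is a $p$-th power in $\kappa(s)$.
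\end{proof}

\section{Existence of N\'eron lft-models}
We first treat groups killed by $p$. A presentation as in Lemma \ref{normalform} may have many variables, but the hypothesis below is applied to one equation at a time.

\begin{proposition}\label{ptorsion}
Suppose that there is no exceptional form in at most $d+1$ variables. Then every wound unipotent $K$-group $G$ of dimension at most $d$ which is killed by $p$ has a N\'eron lft-model over $S$.
\end{proposition}
\begin{proof}
Write $G=\{x\in\Ga^n:\phi(x)=\ell(x)\}$ as in Lemma \ref{normalform}. Dividing $K^n$ by the space of zeros of $q_j$ gives a factorisation $q_j=q_j'\circ\lambda_j$, where $\lambda_j\colon K^n\to K^{n_j}$ is linear and $q_j'$ is anisotropic. Since $q_j$ involves at most $d+1$ variables, we have $n_j\leq d+1$. Since $\phi$ is anisotropic, $\lambda=(\lambda_1,\dots,\lambda_c)$ is injective.

After discarding finitely many $s$, we may assume that all these data are integral at $s$, that $\lambda$ is injective modulo $\pi$, that Lemma \ref{local} applies to each $q_j'$, and that Proposition \ref{polar} applies to $G$. By hypothesis, we may also assume that $\dim Z_s(q_j')\leq1$ for all $j$. Let $J$ be the set of $j$ with $Z_s(q_j')\neq0$. For $j\in J$, choose $w_j\in\Og_s^{n_j}$ lifting a generator of $Z_s(q_j')$. By Lemma \ref{local} (i),
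$$q_j'(w_j)=u_j\pi^{p-1}\quad\text{with }u_j\in\Og_s^\times.$$

Let $\bar y$ be an element of $\Phi_s(G)$, described as in Proposition \ref{polar}. Then $v(q_j'(\lambda_j(y)))\geq p-1$ for all $j$. By Lemma \ref{local} (iii), $\lambda_j(\bar y)=0$ for $j\notin J$, and $\lambda_j(\bar y)=t_j\bar w_j$ with $t_j\in\kappa(s)\sep$ for $j\in J$. A left inverse of the reduction of $\lambda$ expresses $\bar y$ as a fixed linear function of $t=(t_j)_{j\in J}$. Dividing the $j$-th congruence of Proposition \ref{polar} by $\pi^{p-1}$ now gives
$$\bar u_jt_j^p=L_j(t)\qquad(j\in J),$$
where the linear forms $L_j$ do not depend on $\bar y$. The coordinate ring of this system is spanned by the monomials in $t$ with all exponents less than $p$. Hence $\#\Phi_s(G)\leq p^c$, and Lemma \ref{gluing} completes the proof.
\end{proof}

The next lemma takes the place of \cite[Proposition 5.8]{Ov}, which requires $r<\infty$.

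\begin{lemma}\label{kernel}
Let $G\to G'$ be a homomorphism of smooth algebraic $K$-groups whose kernel $N$ has no non-trivial smooth connected subgroup. Then $\Phi_s(G)\to\Phi_s(G')$ is injective for almost all $s$.
\end{lemma}
\begin{proof}
We must show that a point of $G(K_s)$ with integral image is integral. We use induction on $\dim N$. If $\dim N=0$, then $G\to G'$ is finite. It extends to a finite morphism of models over a dense open subset of $S$, and the claim follows from the valuative criterion of properness.

Suppose that $\dim N>0$. Choose a finite purely inseparable extension $L/K$ such that $U:=(N_L)_{\mathrm{red}}$ is a smooth subgroup of $N_L$. Put
$$Q:=G_L/U,\qquad N_1:=\ker(G\to\Res_{L/K}Q),\qquad G_1:=G/N_1.$$
By adjunction $(N_1)_L\subseteq U$, so $N_1\subseteq N$. If $\dim N_1=\dim N$, then $(N_1)_L$ is open in the smooth group $U$. In that case $N_1^0$ is a non-trivial smooth connected subgroup of $N$, which is excluded. Hence $\dim N_1<\dim N$, and the induction hypothesis applies to $G\to G_1$.

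It remains to treat $G_1\to G'$. The map $G_1\to\Res_{L/K}Q$ is a closed immersion, and $Q\to G'_L$ is finite. The normalisation $S'$ of $S$ in $L$ is finite and flat over $S$. After shrinking $S$, we can extend the two maps to a closed immersion $\mathscr G_1\to\Res_{S'/S}\mathscr Q$ and a finite morphism $\mathscr Q\to\mathscr G'\times_SS'$ of quasi-projective models. The scheme $S'\times_S\Spec R_s$ is the spectrum of a discrete valuation ring $R_s'$ with fraction field $L\otimes_KK_s$. If $x\in G_1(K_s)$ maps into $\mathscr G'(R_s)$, then its image in $Q(L\otimes_KK_s)$ lies in $\mathscr Q(R_s')$ by finiteness. Thus $x\in(\Res_{S'/S}\mathscr Q)(R_s)$, and so $x\in\mathscr G_1(R_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (a), and (a) implies (c) by Theorem \ref{nonexistence}. Assume (c), and let $G$ be smooth with $\Hom_K(\Ga,G)=0$ and $u(G)\leq d$. The class of smooth algebraic $K$-groups having a N\'eron lft-model over $S$ contains the finite \'etale groups and is closed under extensions \cite[Propositions 5.2 and 5.3]{Ov}; these results hold for all $r$. It also contains the tori \cite[Chapter 10.1, Proposition 6]{BLR}. With $T\subseteq H\subseteq G^0$ as in the introduction, it is therefore enough to treat $H/T$ and $P:=G^0/H$.

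The unipotent group $H/T$ is wound, because $\Ext^1_K(\Ga,T)=0$ \cite[Expos\'e XVII, Th\'eor\`eme 6.1.1]{SGA3}. By \cite[Chapter 10.2, Lemma 12]{BLR}, it has a filtration whose successive quotients are wound and killed by $p$. These quotients have dimension at most $d$, so Proposition \ref{ptorsion} applies to each of them.

The group $P$ has no non-trivial smooth connected affine subgroup. By \cite[Chapter 9.2, Theorem 1]{BLR}, it maps onto an Abelian variety $A$ with affine kernel. We have $\Phi_s(A)=0$ for almost all $s$, so $\Phi_s(P)=0$ for almost all $s$ by Lemma \ref{kernel}. By Lemma \ref{gluing}, $P$ has a N\'eron lft-model.
\end{proof}

\section{The extreme values of \texorpdfstring{$d(S)$}{d(S)}}
By Theorem \ref{main}, $d(S)+1$ is the smallest number of variables of an exceptional form. We need two examples in order to prove Theorem \ref{bounds}.

\begin{proposition}\label{generic}
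For every $p$ and every $2\leq r<\infty$, there is a global excellent Dedekind scheme $S$ with $[K:K^p]=p^r$ and $d(S)=p^r-p^{r-1}+1$.
\end{proposition}
\begin{proof}
Put $h=p^{r-1}$. Let $k_0$ be the perfect closure of the field generated over $\F_p$ by indeterminates $c_{\nu i}$, where $\nu\geq1$ and $1\leq i\leq h$. Let $k=k_0(b_1,\dots,b_{r-1})$ be purely transcendental over $k_0$, and let $f_1,\dots,f_h$ be a basis of $k$ over $k^p$. The elements
$$t_\nu:=\sum_{i=1}^hc_{\nu i}^pf_i\in k$$
are pairwise distinct. Let $S$ be the spectrum of the ring obtained from $k[t]$ by inverting all polynomials which vanish at none of the $t_\nu$. It is an excellent Dedekind scheme whose closed points are the $t_\nu$, each with residue field $k$. Its function field $K=k(t)$ has the $p$-basis $b_1,\dots,b_{r-1},t$.

Let $q$ be an exceptional form in $n$ variables. Apply the construction of Section \ref{limit} with $E=K^{1/p}$ and some $z\geq2$. The field $\kappa^*$ is an ultrapower of $k$. Let $c_i\in\kappa^*$ be the class of the sequence $(c_{\nu i})_\nu$. The embedding $K\to\kappa^*$ sends $t$ to $\sum c_i^pf_i$. A given non-zero polynomial over $k$ involves only finitely many of the indeterminates in its coefficients, so it does not vanish at $(c_{\nu1},\dots,c_{\nu h})$ for large $\nu$. Hence $c_1,\dots,c_h$ are algebraically independent over $k$.

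We have $E\otimes_K\kappa^*=(k^{1/p}\otimes_k\kappa^*)[X]/(X^p-t)$, and $k^{1/p}\otimes_k\kappa^*$ is a field, being an ultrapower of $k^{1/p}$. So $\fn^*$ is generated by
$$\epsilon=t^{1/p}\otimes1-\sum_{i=1}^hf_i^{1/p}\otimes c_i.$$
Thus $\kappa=k(c_1,\dots,c_h)$, which contains $K$, is a field of definition, and $\kappa'=k^{1/p}\otimes_k\kappa$. The derivations $\partial/\partial c_i$ kill $k$ and $t$, so they are $K$-linear. They send $\epsilon$ to the elements $-f_i^{1/p}\otimes1$, which form a basis of $\kappa'$ over $\kappa$. Hence $\dim\Theta=h$, and Lemma \ref{derivation} (i) gives $n\geq2+(p-1)h$. Therefore $d(S)\geq p^r-p^{r-1}+1$. Corollary \ref{upper} gives the opposite inequality.
\end{proof}

\noindent\textbf{Remark.} The scheme just constructed has the same function field as $\mathbf A^1_k$, over which there is a counterexample of dimension $2p-1$. So $d(S)$ is not determined by $K$.

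\medskip
The second example is of the kind familiar from Nagata's constructions of Noetherian rings.

\begin{proposition}\label{infinite}
Let $A$ be obtained from $\F_p[t_1,t_2,\dots]$ by inverting all polynomials divisible by none of the $t_i$. Then $S=\Spec A$ is a global excellent Dedekind scheme with imperfect residue fields. Every finite $p$-independent family in $K$ remains $p$-independent in $\kappa(s)$ for almost all $s$.
\end{proposition}
\begin{proof}
Every non-zero element of $A$ is a unit times a monomial, and $t_i+t_j$ is a unit for $i\neq j$. Hence $A$ is a principal ideal domain with maximal ideals $(t_i)$ and residue fields $\F_p(t_j:j\neq i)$. Its local rings are essentially of finite type over fields, so they are excellent.

Put $K_n=\F_p(t_1,\dots,t_n)$ and $A_n=A[1/(t_1\cdots t_n)]$. The ring $A_n$ is a localisation of a polynomial ring over $K_n$. Any finite extension $L/K$ has the form $L_n\otimes_{K_n}K$ for some $n$ and some finite extension $L_n/K_n$. Then $L_n\otimes_{K_n}A_n$ is finite over $A_n$, has fraction field $L$, and is normal, hence regular. By \cite[Tag 07PC]{Stacks}, $A$ has property J-2, and so it is excellent.

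Finally, a finite $p$-independent family lies in some $K_n$. For $i>n$, the residue field at $(t_i)$ is purely transcendental over $K_n$, so the family remains $p$-independent there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Part (i) follows from Theorem \ref{main}, Proposition \ref{inequality} and Corollary \ref{curves}. Part (ii) follows from Corollary \ref{upper} and Proposition \ref{generic}.

For (iii), suppose first that $r=1$. An anisotropic form then has at most $p$ variables, so it is not exceptional by Proposition \ref{inequality}. Suppose next that finite $p$-independent families remain $p$-independent at almost all $s$. Then $e_s=1$ for almost all $s$, whatever the field $E$. By Lemma \ref{local} (ii), there is again no exceptional form. In both cases $d(S)=\infty$ by Theorem \ref{main}.

If neither condition holds, then some finite $p$-independent family becomes $p$-dependent at infinitely many $s$. Since $r\geq2$, we may enlarge it to have at least two members. Then $d(S)<\infty$ by Corollary \ref{upper}. The last assertion of (iii) is Proposition \ref{infinite}.
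\end{proof}

We end by determining when the lower bound is attained.

\begin{proposition}\label{equality}
If $p$ is odd, then $d(S)=2p-1$ if and only if $r\geq2$ and some $b\in K\setminus K^p$ becomes a $p$-th power in $\kappa(s)$ for infinitely many $s$. If $p=2$, then $d(S)=3$ if and only if some $2$-independent pair in $K$ becomes $2$-dependent in $\kappa(s)$ for infinitely many $s$.
\end{proposition}
\begin{proof}
The conditions are sufficient by Theorem \ref{bounds} (i) together with Corollaries \ref{curves} and \ref{upper}, respectively. Conversely, let $q$ be an exceptional form in $2p$ variables. Since $q$ is anisotropic, $r\geq2$.

If $p=2$, scale $q$ so that its first three coefficients are $1,a,b$. Then $a$ and $b$ are $2$-independent. Whenever $\dim Z_s(q)\geq2$, this space contains a non-zero vector with last coordinate $0$. So $1,\bar a,\bar b$ are linearly dependent over $\kappa(s)^2$, as required.

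Let $p$ be odd. We use the notation of Section \ref{limit}, with $z=2$ and with $\kappa$ as in Lemma \ref{derivation} (ii). All the $Y_i$ have dimension at least $2$, hence exactly $2$ by (\ref{sum}). For non-zero $\theta,\theta'\in\Theta$, we obtain $\theta Y_{p-1}=Y_{p-2}=\theta'Y_{p-1}$. So $Y_{p-1}$ is a vector space over $\kappa(\theta/\theta')$. The degree of this field over $\kappa$ is a power of $p$ dividing $2$, so $\theta/\theta'\in\kappa$. Thus $\Der_K(\kappa)\cong\Theta$ has dimension one. Equivalently, $\kappa=\kappa_0(\gamma)$ has degree $p$ over $\kappa_0:=K\kappa^p$.

Put $E_0=E\otimes_K\kappa_0$ and $W_0=W\otimes_K\kappa_0$. A non-zero $\partial\in\Der_K(\kappa)$ kills $E_0$, but it kills no non-zero element of $\fn$, because $\partial\epsilon$ is a unit. Hence $E_0$ is reduced, and so it is a field. Since $E_0\otimes_{\kappa_0}\kappa=E\otimes_K\kappa$ is not a field, there is a $\beta\in E_0\setminus\kappa_0$ with $\beta^p=\gamma^p$. We may take $\epsilon=\beta-\gamma$. The elements of $\fn^{p-1}$ are then
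$$y\epsilon^{p-1}=\sum_{j=0}^{p-1}y\beta^j\otimes\gamma^{p-1-j}\qquad(y\in E_0).$$
Such an element lies in $W_\kappa$ if and only if $y\,\kappa_0(\beta)\subseteq W_0$. The $y$ with this property form a subspace of $W_0$ of dimension $pz=2p$ over $\kappa_0$, so they exhaust $W_0$. In particular, $\beta W_0\subseteq W_0$.

The subfield $E':=\{e\in E:eW\subseteq W\}$ is the kernel of a $K$-linear map $E\to\Hom_K(W,E/W)$. Its formation therefore commutes with extension of scalars, and $\beta\in E'\otimes_K\kappa_0$. So $[E':K]$ is a non-trivial power of $p$ dividing $\dim W=2p$, and $E'=K(b^{1/p})$ for some $b\in K\setminus K^p$. The ring $E'\otimes_K\kappa$ contains the non-zero nilpotent element $\epsilon$. Hence $b$ is a $p$-th power in $\kappa\subseteq\kappa^*$, and therefore in $\kappa(s)$ for infinitely many $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR}
Bosch, S., L\"utkebohmert, W., Raynaud, M.
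\textit{N\'eron models}. Ergeb. Math. Grenzgeb. (3) 21, Springer-Verlag, 1990.

\bibitem{CGP}
Conrad, B., Gabber, O., Prasad, G.
\textit{Pseudo-reductive groups}. 2nd ed., New Mathematical Monographs 26, Cambridge University Press, 2015.

\bibitem{SGA3}
Demazure, M., Grothendieck, A., eds.
\textit{Sch\'emas en groupes II (SGA 3)}. Lecture Notes in Math. 152, Springer-Verlag, 1970.

\bibitem{HN}
Halle, L. H., Nicaise, J.
\textit{Motivic zeta functions of abelian varieties, and the monodromy conjecture}. Adv. Math. 227, pp. 610--653, 2011.

\bibitem{Hof}
Hoffmann, D. W.
\textit{Diagonal forms of degree $p$ in characteristic $p$}. In: Algebraic and arithmetic theory of quadratic forms, Contemp. Math. 344, pp. 135--183, 2004.

\bibitem{LT}
Liu, Q., Tong, J.
\textit{N\'eron models of algebraic curves}. Trans. Amer. Math. Soc. 368, pp. 7019--7043, 2016.

\bibitem{Oes}
Oesterl\'e, J.
\textit{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}. Invent. math. 78, pp. 13--88, 1984.

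\bibitem{Ov}
Overkamp, O.
\textit{On Bosch-L\"utkebohmert-Raynaud's Conjecture I}. \url{https://arxiv.org/abs/2409.13599}.

\bibitem{OvGR}
Overkamp, O.
\textit{On Jacobians of geometrically reduced curves and their N\'eron models}. Trans. Amer. Math. Soc. 377, pp. 5863--5903, 2024.

\bibitem{OS}
Overkamp, O., Suzuki, T.
\textit{Existence of global N\'eron models beyond semi-abelian varieties}. \url{https://arxiv.org/abs/2310.14567}.

\bibitem{Ros}
Rosengarten, Z.
\textit{Permawound unipotent groups}. Transformation Groups, 2024. \url{https://arxiv.org/abs/2303.15605}.

\bibitem{Stacks}
The Stacks project authors.
\textit{The Stacks project}. \url{https://stacks.math.columbia.edu}.

\bibitem{Sun}
Sun, X.
\textit{Direct images of bundles under Frobenius morphism}. Invent. math. 173, pp. 427--447, 2008.

\end{thebibliography}
\end{document}
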